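\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}

\title[Spherical orbits in minuscule modules]{Regular functions on spherical orbits\\ in minuscule modules and graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On an arbitrary wonderful variety, the multiplication of sections of two globally generated line bundles is shown to be surjective whenever one of them is minuscule for the root system of the variety. It follows that every spherical multicone in a sum of minuscule modules is normal. For every automorphism of finite order of a simple complex Lie algebra, a spherical nilpotent orbit closure in the graded piece of degree one is normal if and only if it is linearly normal.
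\end{abstract}

\maketitle

\section*{Introduction}

Bravi and Gandini proved in \cite{BG2} that the spherical nilpotent orbits of the exceptional symmetric pairs have normal closure, with a single exception in type $\mathsf G_2$. The classical pairs were treated in \cite{BCG,BG1}. These papers start from the list of the orbits, compute the wonderful variety attached to each one, and verify that the multiplication of sections is surjective on it. The verification uses the reduction to low triples of \cite{CM,BGM}, and in some exceptional cases it rests on the computer calculations of \cite{BGM}.

Here we prove a surjectivity theorem that holds on all wonderful varieties and needs no list of orbits or of low triples. The spherical roots of a wonderful variety $X$ are a basis of a root system $\Phi$. We show that
\[
\Gamma(X,\mathcal L)\otimes\Gamma(X,\mathcal L')\longrightarrow\Gamma(X,\mathcal L\otimes\mathcal L')
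\]
is surjective if $\mathcal L$ and $\mathcal L'$ are globally generated and $\mathcal L$ is minuscule for $\Phi$ (Theorem~\ref{t:mult}). Without such a hypothesis surjectivity can fail, by an example of \cite{BGM}.

As a consequence, for any connected reductive group, all spherical multicones in sums of minuscule modules are normal (Theorem~\ref{t:minuscule}). We then extend the normality theorem of \cite{BG2} from involutions to automorphisms of any finite order, on any simple Lie algebra (Theorem~\ref{t:theta}). The only obstruction to normality lies in degree one. It vanishes for all nontrivial inner automorphisms in types $\mathsf A$, $\mathsf D$ and $\mathsf E$.

The link between minuscule weights and normality goes back to De~Concini's work on group compactifications \cite{DC}. The use of the components of Parthasarathy, Ranga Rao and Varadarajan to multiply sections goes back to Kannan \cite{Ka}. Normality of orbit closures in simple projective spaces was proved in \cite[Theorem~2]{BGM} for some symmetric and model varieties. For the $\Z$-gradings of $\mathsf G_2$, $\mathsf F_4$, $\mathsf E_6$ and $\mathsf E_7$ defined by one simple root, the orbit closures were studied one at a time by Kra\'skiewicz and Weyman \cite{KW1,KW2}.

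We do not decide whether the multiplication is surjective for \emph{all} pairs of globally generated line bundles when the group is simply laced; see Remark~\ref{r:sharp}.

In Section~\ref{s:1} we collect the properties of spherical roots and colors that we need. Section~\ref{s:2} contains the proof of the surjectivity theorem, and Section~\ref{s:3} the applications to normality.

\section{Spherical roots and colors}\label{s:1}

Let $G$ be a simply connected semisimple complex group, with Lie algebra $\g$, a fixed Borel subgroup and maximal torus, and set of simple roots $S$. Let $X$ be a wonderful $G$-variety on which the center acts trivially, with set of spherical roots $\Sigma$ and set of colors $\Delta$. The facts recalled here can be found in \cite[Section~1]{BGM} and \cite[Section~1]{BCG}.

We have $\Z\Sigma\subset\Z\Delta=\Pic(X)$, and the globally generated classes are the elements of $\N\Delta$. We write $E_C$ for the coefficient of the color $C$ in $E\in\Z\Delta$, and we say that $E$ is \emph{positive on} $C$ if $E_C>0$. For $\gamma\in\Z\Sigma$ we write $\gamma(\sigma)$ for its coordinate along $\sigma\in\Sigma$, and we put $\supp\gamma=\{\sigma:\gamma(\sigma)\neq0\}$. The notation $F\leq E$ means $E-F\in\N\Sigma$.

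Let $f_C$ be the canonical section of the color $C$, and $s_\sigma$ that of the boundary divisor $X^\sigma$. Put $f^E=\prod f_C^{E_C}$ and $s^\gamma=\prod s_\sigma^{\gamma(\sigma)}$. The section $s^\gamma$ is $G$-invariant, and $f^E$ is a Borel eigenvector whose weight we call $\omega_E$. We have $\omega_\gamma=\gamma$ for $\gamma\in\Z\Sigma$. Up to scalars, the rational eigensections of the class $E$ are the $s^\delta f^{E-\delta}$ with $\delta\in\Z\Sigma$. For $E\in\N\Delta$, the simple module $V_E$ generated by $f^E$ has no base points, and
\begin{equation}\label{e:sections}
\Gamma(X,E)=\bigoplus_{F\in\N\Delta,\ F\leq E}s^{E-F}V_F .
\end{equation}

Write $\pa E\beta$ for $2(\omega_E,\beta)/(\beta,\beta)$. A simple root $\alpha$ moves two colors if $\alpha\in\Sigma$, and at most one otherwise. The number $\pa E\alpha$ is the sum of the coefficients of $E$ on these colors, doubled if $2\alpha\in\Sigma$.

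The set $\Sigma$ is a basis of a finite root system $\Phi$ \cite{Br}. In particular $\pa\sigma\tau\leq0$ for distinct $\sigma,\tau\in\Sigma$. The list of spherical roots and Luna's axioms show that every $\sigma\in\Sigma$ is of one of three types, where $\sigma^+$ denotes the positive part of $\sigma$ in $\Z\Delta$.
\begin{itemize}
\item[(I)] The root $\sigma$ is simple, or is $\alpha_1+\dots+\alpha_r$ with support of type $\mathsf A_r$. Then $\sigma^+=A+B$ for two distinct colors, and $\pa E\sigma=E_A+E_B$. We write $\sigma=[A,B]$.
\item[(II)] The root $\sigma$ is $2\alpha$, or $\alpha+\alpha'$, or the spherical root with support $\mathsf D_r$ ($r\geq3$), or $2(\alpha_1+\dots+\alpha_r)$ in $\mathsf B_r$, or $\alpha_1+2\alpha_2+3\alpha_3$ in $\mathsf B_3$, or $4\alpha_1+2\alpha_2$ in $\mathsf G_2$. Then $\sigma^+=2A$ and $\pa E\sigma=E_A$.
\item[(III)] In the remaining cases $\sigma^+=A$, where $A$ is moved by a simple root not in $\Sigma$. Then $\pa E\sigma$ equals $kE_A$ or $kE_A+\pa E\alpha$, for some $k\geq2$ and some $\alpha\in S$ independent of $E$.
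\end{itemize}
In each case $\pa E\sigma$ involves only colors moved by simple roots in the support of $\sigma$. The list also shows that the reflection in $\sigma$ acts on the weights $\omega_E$ as an element of the Weyl group of $G$.

Let $\Sigma_0\subset\Sigma$, and let $\Phi_0$ be the subsystem that it generates. We call $E\in\Z\Delta$ \emph{minuscule on} $\Sigma_0$ if $|\pa E\beta|\leq1$ for all $\beta\in\Phi_0$, and \emph{$\Phi$-minuscule} if this holds for $\Sigma_0=\Sigma$. In \cite{BG1,BG2} the word minuscule is used instead for the minimal elements of $(\N\Delta,\leq)$.

We use two standard properties of minuscule weights. The conjugates of a minuscule weight are exactly the shortest vectors in its coset modulo the root lattice. A dominant minuscule weight lies below every dominant weight of that coset.

\begin{lemma}\label{l:extremal}
Let $D\in\N\Delta$.
\begin{itemize}
\item[(i)] If $D$ is minuscule on $\Sigma_0$, then every weight of $V_D$ in $\omega_D+\Z\Sigma_0$ is extremal and is minuscule on $\Sigma_0$.
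\item[(ii)] If every weight of $V_D$ in $\omega_D+\Z\Sigma$ is extremal, then $D$ is $\Phi$-minuscule.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A weight of $V_D$ is not longer than $\omega_D$, which is a shortest vector of $\omega_D+\Z\Sigma_0$.

(ii) Suppose that $\pa D\beta\geq2$ with $\beta\in\Phi$. Then $\omega_D-\beta$ lies strictly between two extremal weights and differs from $\omega_D$ by an element of the root lattice of $G$. Hence it is a weight of $V_D$ which is not extremal.
\end{proof}

\section{Projective normality}\label{s:2}

This section is devoted to the following result.

\begin{theorem}\label{t:mult}
Let $D,M,F\in\N\Delta$ with $\gamma=D+M-F\in\N\Sigma$. If $D$ is minuscule on $\supp\gamma$, then $s^\gamma V_F\subset V_D\cdot\Gamma(X,M)$.

In particular, if $D\in\N\Delta$ is $\Phi$-minuscule, then $V_D\cdot\Gamma(X,M)=\Gamma(X,D+M)$ for all $M\in\N\Delta$.
\end{theorem}

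The second assertion follows from the first and \eqref{e:sections}. To prove the first, we solve the problem in \S\ref{ss:red} and \S\ref{ss:min} allowing poles along the colors that occur in $F$. In \S\ref{ss:poles} we show that the solution found has no such poles.

\subsection{General reductions}\label{ss:red}

Fix $F\in\N\Delta$ and put $J=\{C\in\Delta:F_C=0\}$. Let $Q=LQ^u$ be the standard parabolic subgroup stabilizing the line $\C f^F$. Let $S_L$ be the set of simple roots of $L$, and $\Sigma_L$ the set of spherical roots supported in $S_L$. The colors moved by $S_L$ belong to $J$. Therefore
\begin{equation}\label{e:dom}
\text{if $E_C\geq0$ for all $C\in J$, then $\pa E\sigma\geq0$ for all $\sigma\in\Sigma_L$.}
\end{equation}

Let $X_F$ be the open set where $f^F\neq0$. By the local structure theorem \cite{BLV}, $X_F\cong Q^u\times Z$ for a closed $L$-stable subvariety $Z$. Restriction identifies the $Q^u$-invariant sections on $X_F$ with the sections on $Z$.

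Let $U$ be the complement in $Z$ of some of the boundary divisors. The $L$-module $\Gamma(U,E)$ is multiplicity free, and we call its simple submodules \emph{types}. A type has a highest weight vector $s^\delta f^{E-\delta}$, where $(E-\delta)_C\geq0$ for all $C\in J$. We call $\delta$ the \emph{order} of the type. All its nonzero elements have order $\delta(\sigma)$ along $X^\sigma$. Thus $\delta(\sigma)\geq0$ whenever $X^\sigma$ meets $U$.

\begin{lemma}\label{l:dual}
Let $V\subset\Gamma(Z,E)$ be an $L$-submodule, and suppose that $s^\gamma\in V\cdot\Gamma(U,\gamma-E)$. Then there are types $W\subset V$ and $W'\subset\Gamma(U,\gamma-E)$ such that $W'\cong W^*$ and the invariant tensor of $W\otimes W'$ is sent by multiplication to a nonzero multiple of $s^\gamma$.

If $\beta$ and $\delta$ are the orders of $W$ and $W'$, then the lowest weight of $W$ is $\omega_E-\gamma+\delta$, and $\gamma-\delta-\beta\in\N\Sigma_L$.
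\end{lemma}

\begin{proof}
The first assertion holds because $L$ is reductive and $\Gamma(U,\gamma)^L=\C s^\gamma$. The highest weight of $W'$ is $\gamma-\omega_E-\delta$, which gives the lowest weight of $W$. Comparing orders along the boundary gives $\gamma-\delta-\beta\in\N\Sigma$. This element is the difference between the highest and the lowest weight of $W$, so it is supported in $S_L$.
\end{proof}

Both $Q$ and $\g$ act on the ring $R=\bigoplus_{E\in\Z\Delta}\Gamma(X_F,E)$.

\begin{proposition}\label{p:ideal}
Let $\mathfrak a\subset R$ be a homogeneous ideal stable under $Q$ and $\g$. Let $\gamma\in\N\Sigma$ satisfy $\gamma_C\geq0$ for all $C\in J$, and suppose that $f^\gamma\in\mathfrak a$. Then $s^{\gamma'}\in\mathfrak a$ for some $\gamma'\in\N\Sigma$ such that $\supp\gamma'\subset\supp\gamma$ and $\gamma'(\sigma)\leq\gamma(\sigma)$ for all $\sigma\notin\Sigma_L$.
\end{proposition}

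\begin{proof}
We argue by induction on $d(\gamma)=\sum_{\sigma\notin\Sigma_L}\gamma(\sigma)$. Put $\Sigma'=\supp\gamma$, and let $W\subset\mathfrak a$ be the type generated by $f^\gamma$, regarded as a space of $Q^u$-invariant sections on $X_F$.

Let $\mathfrak n_1\subset\g$ be the sum of the root spaces of the roots whose coefficients on $S\smallsetminus S_L$ add up to $-1$. Then $\mathfrak n_1$ and $\mathrm{Lie}\,Q$ generate $\g$. Put $W_1=\mathfrak n_1W\subset\mathfrak a$. The group $Q^u$ acts trivially on $(W_1+W)/W$. Hence, if $w\in W_1$ and $\tilde w$ is the $Q^u$-invariant extension of $w|_Z$, then
\begin{equation}\label{e:tilde}
w-\tilde w\in\C[Q^u]\cdot W .
\end{equation}
In particular $\tilde w\in\mathfrak a$. The order $\beta$ of any type in $W_1|_Z$ lies in $\N\Sigma$, and its coefficients on $S\smallsetminus S_L$ add up to $1$. So $d(\beta)=1$.

Suppose first that one of these orders $\beta$ has support in $\Sigma'$. Then $f^{\gamma-\beta}$ lies in the ideal $(\mathfrak a:s^\beta)$, which is again stable under $Q$ and $\g$. The element $\gamma-\beta$ has nonnegative coefficients on $J$ and nonnegative coordinates outside $\Sigma_L$. By \eqref{e:dom} its part in $\Z\Sigma_L$ is dominant for $\Sigma_L$, so that part has nonnegative coordinates too. Thus $\gamma-\beta\in\N\Sigma'$, and we conclude by induction.

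Otherwise every $\tilde w$ lies in the ideal generated by the $s_\sigma$ with $\sigma\notin\Sigma'$. By \eqref{e:tilde}, the ideal generated by these $s_\sigma$ and by $W$ is then $\g$-stable. So its zero set in $X_F$ is a union of intersections of $G$-orbits with $X_F$. Let $O$ be the open orbit of $\bigcap_{\sigma\notin\Sigma'}X^\sigma$. Since $f^\gamma$ does not vanish identically on $O$, the sections in $W$ have no common zero on $O\cap X_F$.

Put $U=Z\smallsetminus\bigcup_{\sigma\in\Sigma'}X^\sigma$ and $\Omega=Q^uU$. For large $N$ the class $\gamma+NF$ is globally generated, and $\Omega$ is the nonvanishing locus of its section $s^\gamma f^{NF}$. Hence $\Omega\to\Spec\C[\Omega]$ is proper.

Let $I_1\subset\C[\Omega]$ be the ideal generated by $s^{-\gamma}W$, and $I_2$ the ideal of the closed subset $O\cap X_F$ of $\Omega$. This subset has closed image in $\Spec\C[\Omega]$, and $I_1$ has no zero on it. Therefore $I_1+I_2=\C[\Omega]$. We restrict to $U$ and take $L$-invariants. Since $\C[U]^L=\C$ and $I_2|_U$ is a proper ideal, we obtain $s^\gamma\in W\cdot\C[U]$.

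Lemma~\ref{l:dual} gives a type $W'\subset\C[U]$ of order $\delta$, with $s^\gamma\in WW'$ and $\gamma'=\gamma-\delta\in\N\Sigma_L$. For $\sigma\notin\Sigma'$ we have $\delta(\sigma)\geq0$, so $\supp\gamma'\subset\Sigma'$. The sections in $s^{-\delta}W'$ are regular on $Z$. Hence $s^{\gamma'}\in WR\subset\mathfrak a$.
\end{proof}

\subsection{Minimal solutions}\label{ss:min}

For the rest of the proof we fix $\Sigma_0\subset\Sigma$ and an element $D\in\N\Delta$ which is minuscule on $\Sigma_0$. Put
\[
\mathcal P=\{\eta\in\N\Sigma_0:\ \eta_C\geq D_C\ \text{ for all }C\in J\}.
\]
Let $\eta$ be a minimal element of $\mathcal P$ for the order $\leq$, and put $\eps=D-\eta$.

\begin{proposition}\label{p:minimal}
The class $\eps$ is minuscule on $\Sigma_0$. If $M'=F-\eps$ lies in $\N\Delta$, then $s^\eta V_F\subset V_D\cdot V_{M'}$.
\end{proposition}

\begin{proof}
The ideal $V_DR$ contains $f^\eta=f^Df^{\eta-D}$. By Proposition~\ref{p:ideal} it contains some $s^{\gamma'}$ with $\gamma'\in\N\Sigma_0$ and $\gamma'(\sigma)\leq\eta(\sigma)$ for $\sigma\notin\Sigma_L$. Lemma~\ref{l:dual}, with $U=Z$, gives dual types $W\subset V_D|_Z$ and $W'\subset\Gamma(Z,\gamma'-D)$. Let $\delta\in\N\Sigma$ be the order of $W'$, and put $\eta'=\gamma'-\delta$. Then $\eta'\in\mathcal P$, and the lowest weight of $W$ is $\omega_D-\eta'$. By Lemma~\ref{l:extremal} this weight is extremal in $V_D$ and minuscule on $\Sigma_0$.

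We claim that $\eta'=\eta$. Put $\Sigma_1=\Sigma_0\cap\Sigma_L$ and write $\eta-\eta'=\kappa_1+\kappa_2$, with $\kappa_1\in\Z\Sigma_1$ and $\kappa_2\in\N(\Sigma_0\smallsetminus\Sigma_1)$. By \eqref{e:dom}, both $\eta'-D$ and
\[
(\eta'-D)+\kappa_1=(\eta-D)-\kappa_2
\]
are dominant for $\Sigma_1$. The first is minuscule on $\Sigma_1$, so $\kappa_1\in\N\Sigma_1$. Thus $\eta'\leq\eta$, and equality holds by minimality. This proves the first assertion.

Now let $M'\in\N\Delta$. We have $\omega_F=\omega_{M'}+\omega_\eps$, where $\omega_F$ is dominant and $\omega_\eps$ is an extremal weight of $V_D$. By \cite{PRV}, $V_D\otimes V_{M'}$ therefore contains a highest weight vector $\Theta$ of weight $\omega_F$. It is an eigenvector for $L$.

Decompose $V_{M'}=\bigoplus_{j\geq0}T_j$ into simple $L$-modules, with $f^{M'}\in T_0$. Write $\Theta=\sum\Theta_j$ with $\Theta_j\in V_D\otimes T_j$. After multiplication and restriction to $Z$, each $\Theta_j$ gives a multiple of $s^\eta f^F$.

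Every highest weight vector of the tensor product involves $f^{M'}$, so $\Theta_0\neq0$. We have $T_0|_Z=f^Fs^{-\delta}W'$. The $L$-module $W$ occurs only once in $V_D$, because its lowest weight is extremal. Hence $\Theta_0$ is the invariant tensor of these two types, and it gives a nonzero multiple of $s^\eta f^F$.

Suppose that some $\Theta_j$ with $j>0$ gives a nonzero multiple too. Then $T_j|_Z$ is a type of some order $\delta_j\neq0$. Comparing orders along the boundary gives $\delta_j\leq\eta$. Moreover $M'-\delta_j$ has nonnegative coefficients on $J$, so $\eta-\delta_j\in\mathcal P$. This contradicts minimality. Therefore $\Theta$ has nonzero image in $\Gamma(X,D+M')$, and this image generates $s^\eta V_F$.
\end{proof}

\subsection{The colors occurring in $F$}\label{ss:poles}

In this subsection spherical roots are taken in $\Sigma_0$. Put $J_0=\{A\in J:\eps_A=0\}$. We have $\eps_A\leq0$ for all $A\in J$, and the minimality of $\eta$ says that
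\begin{equation}\label{e:min}
\text{if $\delta\in\N\Sigma_0$ and $0\neq\delta\leq\eta$, then $\eps_A+\delta_A>0$ for some $A\in J$.}
\end{equation}

\begin{lemma}\label{l:neg}
If $\eps_A<0$, then $\eps_A=-1$, and there is $\pi\in\supp\eta$ of type \textup{(I)} or \textup{(II)}, positive on $A$, with $\pa\eps\pi=-1$.
\end{lemma}

\begin{proof}
Since $\eta_A=D_A-\eps_A>0$, some $\pi\in\supp\eta$ is positive on $A$. By \eqref{e:min} with $\delta=\pi$, either $\pi$ is of type (II), or $\pi=[A,B]$ with $B\in J_0$. In both cases $\eps_A=\pa\eps\pi\geq-1$.
\end{proof}

Consider the graph whose vertices are the colors and whose edges are the roots $[A,B]$ of type (I). Since distinct spherical roots have nonpositive scalar product, the following holds.
\begin{equation}\label{e:share}
\text{If $\rho\neq[A,B]$ is positive on $B$, then $\rho_A<0$ and $\rho$ is not of type (II).}
\end{equation}
In particular there are no multiple edges. If $A,B,A',B'$ are distinct consecutive vertices of a path, then $[A,B]$ and $[A',B']$ are joined in the Dynkin diagram of $\Phi$. A cycle of length $4$ would give two opposite Cartan integers which are both $\leq-2$. A longer cycle would give a cycle in the Dynkin diagram. So \emph{every cycle of the graph is a triangle}.

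For $\mu\in\N\Sigma_0$ and an edge $\rho$ with endpoint $B$, define
\[
e_\mu(\rho,B)=\mu(\rho)-\sum_{\rho'\neq\rho,\ \rho'_B>0}\mu(\rho').
\]
Suppose that $A$ lies on no triangle, and that the roots of $\supp\mu$ which are positive on $A$ are all edges. Then
\begin{equation}\label{e:excess}
\mu_A\leq\sum_{\rho=[A,B]}e_\mu(\rho,B),
\end{equation}
where the sum runs over the edges at $A$. Indeed, each root $\rho'$ subtracted on the right has $\rho'_A\leq-1$ by \eqref{e:share}. It is subtracted only once, as otherwise it would close a triangle through $A$.

\begin{proposition}\label{p:walk}
Let $\kappa\in\N\Sigma_0$ satisfy $\kappa_A\geq0$ for all $A\in J_0$. If $C$ is a color with $\eps_C\geq2$, then $\kappa_C\leq0$.
\end{proposition}

\begin{proof}
Suppose that $\kappa_C>0$. Put $\mu_i=\kappa$ for odd $i$ and $\mu_i=\eta$ for even $i$. For every $n\geq1$ we construct a path with distinct vertices $A_0=C,A_1,\dots,A_n$ and edges $\sigma_i=[A_{i-1},A_i]$, such that:
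\begin{itemize}
\item[(a)] $\eps_{A_0}=2$, $\eps_{A_1}=-1$, $\eps_{A_i}=0$ for $i\geq2$, and $A_i\in J_0$ for even $i\geq2$;
\item[(b)] $e_{\mu_i}(\sigma_i,A_i)>0$ for all $i$, so that $\sigma_i\in\supp\eta$ for even $i$;
\item[(c)] none of $A_0,\dots,A_{n-1}$ lies on a triangle.
\end{itemize}
As the graph is finite, this will be a contradiction.

Let $\rho$ be positive on $C$. We have $\pa\eps\rho\leq1$, and all coefficients of $\eps$ are at least $-1$ by Lemma~\ref{l:neg}. This excludes types (II) and (III), and forces $\rho=[C,B]$ with $\eps_C=2$ and $\eps_B=-1$. An edge joining two neighbors of $C$ would pair to $-2$ with $\eps$, so $C$ lies on no triangle. Now \eqref{e:excess} with $\mu=\kappa$ gives $\sigma_1$. Since $C\notin J$, we also have $\eta(\sigma_1)=0$ by \eqref{e:min}.

Suppose that a path of length $n$ is given. By (a), $\pa\eps{\sigma_i}$ is $1$ for $i=1$, is $-1$ for $i=2$, and is $0$ for $i\geq3$. Moreover $\sigma_i$ is joined to $\sigma_{i-2}$ in the Dynkin diagram. By successive reflections, $\eps-\sigma_1-\sigma_3-\dots-\sigma_i$ (for odd $i$) and $\eps+\sigma_2+\sigma_4+\dots+\sigma_i$ (for even $i$) are conjugate to $\eps$, hence minuscule on $\Sigma_0$. So for every root $\rho$ which is not an edge of the path,
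\begin{equation}\label{e:bound}
\pa\eps\rho\leq1+\pa{\sigma_i}\rho\quad(i\text{ odd}),\qquad
\pa\eps\rho\geq-1-\pa{\sigma_i}\rho\quad(i\text{ even}).
\end{equation}

\emph{Step 1: $A_n$ lies on no triangle.} Let $A_n,B,B'$ be a triangle. By (c), $B$ and $B'$ are not on the path. The edge $\pi=[B,B']$ has $\pa{\sigma_n}\pi\leq-2$ by \eqref{e:share}.

If $n$ is even, \eqref{e:bound} gives $\pa\eps\pi>0$, say $\eps_B>0$. Then $\rho=[A_n,B]$ has $\pa\eps\rho>0$ and is joined to $\sigma_{n-1}$, against \eqref{e:bound}. If $n$ is odd, we get in the same way, say, $\eps_B<0$. For $n=1$ this gives $\pa\eps\rho\leq-2$. For $n\geq3$ it gives $\pa\eps\rho<0$ with $\rho$ joined to $\sigma_{n-1}$. Both are impossible.

It follows that the neighbors of $A_n$ other than $A_{n-1}$ are not on the path.

\emph{Step 2: the roots of $\supp\eta$ at an odd vertex.} If $n$ is odd, put $p=n$. If $n$ is even, put $p=n+1$ and let $\sigma_p=[A_n,A_p]$ be any edge extending the path. We claim that every $\tau\in\supp\eta$, different from $\sigma_p$ and positive on $A_p$, is an edge $[A_p,B]$ with $B\in J_0$ and $B$ not on the path.

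By \eqref{e:share}, $\tau$ is of type (I) or (III). In the first case its other endpoint $B$ is not on the path, since $A_{p-1}$ lies on no triangle. Consider
\[
\delta=\sigma_2+\sigma_4+\dots+\sigma_{p-1}+\tau\leq\eta .
\]
At each of $A_2,\dots,A_p$, one summand has coefficient $1$ and another has a negative coefficient, by \eqref{e:share}. So $\delta$ can be positive only on $A_1$ and, in type (I), on $B$, with coefficient at most $1$. Since $\eps_{A_1}=-1$, the claim follows from \eqref{e:min}.

\emph{Step 3: extension for odd $n$.} We have $\eta_{A_n}=D_{A_n}-\eps_{A_n}\geq0$, with strict inequality for $n=1$. We also have $e_\eta(\sigma_n,A_{n-1})\leq0$. This inequality is strict for $n\geq3$, because $\eta(\sigma_{n-1})>\eta(\sigma_n)$ by (b). By Steps 1 and 2 we can apply \eqref{e:excess} with $\mu=\eta$ at $A_n$. It gives a further edge $\sigma_{n+1}=[A_n,A_{n+1}]$ with $e_\eta(\sigma_{n+1},A_{n+1})>0$, and $A_{n+1}\in J_0$ by Step~2.

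\emph{Step 4: for even $n$, every root positive on $A_n$ is an edge.} By \eqref{e:share} we need only exclude a root $\rho$ of type (III). Since $\pa{\sigma_n}\rho\leq0$, we must have $\pa E\rho=kE_{A_n}+\pa E\alpha$ with $\pa{\sigma_n}\alpha\leq-2$.

The color $A_n$ is moved by a simple root not in $\Sigma$. Hence all edges of the path are nonsimple roots with support of type $\mathsf A$, and the simple roots moving its vertices all have the length of $\sigma_n$. The root $\alpha$ is shorter, so it moves no vertex of the path. It follows that $\pa{\sigma_{n-1}}\alpha\leq0$, and so $\pa{\sigma_{n-1}}\rho\leq-2$. By \eqref{e:bound}, $\pa\eps\alpha=\pa\eps\rho<0$.

If $\alpha\in\Sigma$, then $\pa\eta\alpha>0$ forces $\alpha\in\supp\eta$, and we put $\pi=\alpha$. Otherwise $\alpha$ moves a single color $B$, with $\eps_B<0$, and we take the root $\pi$ given by Lemma~\ref{l:neg} for $B$. Then $(\sigma_n)_B<0$. If $\pi$ is an edge, then $2\alpha\notin\Sigma$ and $(\sigma_n)_B\leq-2$. In all cases $\pi$ is not an edge of the path, $\pa\eps\pi<0$ and $\pa{\sigma_n}\pi<0$. This contradicts \eqref{e:bound}.

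\emph{Step 5: extension for even $n$.} We have $\kappa_{A_n}\geq0$ because $A_n\in J_0$, and $e_\kappa(\sigma_n,A_{n-1})<0$ by (b). By Steps 1 and 4, \eqref{e:excess} gives a further edge $\sigma_{n+1}=[A_n,A_{n+1}]$ with $e_\kappa(\sigma_{n+1},A_{n+1})>0$. It is joined to $\sigma_{n-1}$, so $\eps_{A_{n+1}}\leq0$ by \eqref{e:bound}.

Suppose that $\eps_{A_{n+1}}<0$, so that $\eta_{A_{n+1}}>0$. The contribution of $\sigma_n$ and $\sigma_{n+1}$ to this coefficient is at most $\eta(\sigma_{n+1})-\eta(\sigma_n)$, which is negative by (b). So another root $\tau\in\supp\eta$ is positive on $A_{n+1}$. By Step~2, $\tau$ is an edge joined to $\sigma_n$, and $\pa\eps\tau=\eps_{A_{n+1}}<0$. This contradicts \eqref{e:bound}. Hence $\eps_{A_{n+1}}=0$, and the path is extended.
\end{proof}

\subsection{Proof of Theorem~\ref{t:mult}}

Take $\Sigma_0=\supp\gamma$. For $C\in J$ we have $\gamma_C=D_C+M_C$, so $\gamma\in\mathcal P$. Choose a minimal element $\eta\leq\gamma$ of $\mathcal P$, and put
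\[
\eps=D-\eta,\qquad\kappa=\gamma-\eta,\qquad M'=F-\eps=M-\kappa .
\]
For $A\in J_0$ we have $\kappa_A=M_A\geq0$.

We check that $M'_C\geq0$ for every color $C$. If $C\in J$, then $\eps_C\leq0$. If $C\notin J$ and $\eps_C\leq1$, then $\eps_C\leq F_C$. If $\eps_C\geq2$, then $\kappa_C\leq0$ by Proposition~\ref{p:walk}, so $M'_C\geq M_C\geq0$. Thus $M'\in\N\Delta$, and Proposition~\ref{p:minimal} gives
\[
s^\gamma V_F\subset V_D\cdot s^\kappa V_{M'}\subset V_D\cdot\Gamma(X,M).\qed
\]

\begin{remark}
The theorem covers the four basic cases of \cite[Section~2]{BG2}. In Cases B and C all colors are $\Phi$-minuscule. In Cases A and D the colors $D_3$ and $D_4$ are $\Phi$-minuscule. The low triples in which neither is a factor are supported on $\{\sigma_1,\sigma_2\}$, where $D_1$ and $D_2$ are minuscule.
\end{remark}

\begin{remark}\label{r:sharp}
The hypothesis on $D$ cannot be weakened to $|\pa D\beta|\leq2$, even if $\Gamma(X,D)$ is simple. Take the model variety of $\mathrm{SO}(9)$ from \cite[Section~9]{BGM}, whose spherical roots are $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$, $\alpha_3+\alpha_4$ and $2\alpha_4$. The color $D=D_{\alpha_2}$ satisfies this bound, and $\Gamma(X,D)=\Lambda^2\C^9$. We have $D_{\alpha_1}\leq2D$, but $\C^9$ does not occur in $\Lambda^2\C^9\otimes\Lambda^2\C^9$. We do not know whether such a failure can occur for simply laced $G$.
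\end{remark}

\section{Normality of orbit closures}\label{s:3}

Let $K$ be a connected reductive group, and let $G$ be the simply connected cover of its derived group. Let $V_1,\dots,V_r$ be simple $K$-modules, and take nonzero vectors $v_i\in V_i$ such that the orbit of $([v_1],\dots,[v_r])$ in $\prod\PP(V_i)$ is spherical. The closure $Y\subset\bigoplus V_i$ of the orbit of $\sum v_i$ under $K\times(\C^\times)^r$ is called a \emph{spherical multicone}.

We use the construction of \cite[Section~1]{BG1}. Let $H\subset G$ be the stabilizer of the lines $[v_i]$. Then $G/H$ has a wonderful compactification $X$, which maps birationally onto its image in $\prod\PP(V_i)$. The hyperplane classes pull back to classes $D_i\in\N\Delta$ with $V_{D_i}=V_i^*$. The ring
\[
\bigoplus_{n_1,\dots,n_r\geq0}\Gamma(X,n_1D_1+\dots+n_rD_r)
\]
is normal, and it is finite and birational over its subring $\C[Y]$ generated by the $V_i^*$. So it is the normalization of $\C[Y]$. We call $Y$ \emph{linearly normal} if $\Gamma(X,D_i)=V_i^*$ for all $i$, that is, if every $D_i$ is minimal in $(\N\Delta,\leq)$. This condition is necessary for normality.

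A simple module is \emph{minuscule} if all its weights are extremal.

\begin{theorem}\label{t:minuscule}
If $V_1,\dots,V_r$ are minuscule, then every spherical multicone in $\bigoplus V_i$ is normal.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:extremal}, every $D_i$ is $\Phi$-minuscule. By Theorem~\ref{t:mult}, the $V_i^*$ generate the normalization of $\C[Y]$.
\end{proof}

For example, every spherical orbit in a space of representations of a Dynkin quiver has normal closure. Indeed, such orbits are stable under rescaling the arrows.

Now let $\mathfrak s$ be a simple complex Lie algebra with an automorphism $\theta$ of finite order $m$. Let $\mathfrak s=\bigoplus_{j\in\Z/m}\mathfrak s_j$ be the corresponding grading, and $K$ the connected group of $\mathfrak s_0$. There are finitely many nilpotent $K$-orbits in $\mathfrak s_1$ \cite{Vi}, so each one is stable under rescaling the simple summands of $\mathfrak s_1$. Hence the closure of a nonzero spherical nilpotent orbit $Ke$ is a spherical multicone in the sum of the summands on which $e$ has a nonzero component.

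\begin{theorem}\label{t:theta}
Let $Ke\subset\mathfrak s_1$ be a nonzero spherical nilpotent orbit. Then $Y=\overline{Ke}$ is normal if and only if it is linearly normal. If $\mathfrak s$ is simply laced and $\theta$ is inner and nontrivial, then $Y$ is always normal.
\end{theorem}

In the second assertion, the weights of $\mathfrak s_1$ are roots of $\mathfrak s$ different from the roots of $\mathfrak s_0$. They pair to $0$ or $\pm1$ with the coroots of $\mathfrak s_0$, so Theorem~\ref{t:minuscule} applies. The rest of the section proves the first assertion.

\subsection{General reductions}

For $m\leq2$ the assertion is known. The multiplication on $X$ is surjective for $m=1$ by \cite[Theorem~3]{BGM}. For $m=2$ it is surjective by \cite{BCG,BG1,BG2}, apart from an exception in a pair $(\mathfrak{sp}(2p+2q),\mathfrak{sp}(2p)+\mathfrak{sp}(2q))$, where $\mathfrak s_1$ is minuscule. So we assume that $m\geq3$ and that $Y$ is linearly normal.

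Call a class \emph{split} if it is a sum of $\Phi$-minuscule elements of $\N\Delta$. By Theorem~\ref{t:mult}, if $D$ is split then $\Gamma(X,D)\Gamma(X,M)=\Gamma(X,D+M)$ for all $M\in\N\Delta$. Hence $Y$ is normal in each of the following situations:
\begin{itemize}
\item[(1)] all the $D_i$ are split;
\item[(2)] $D_2,\dots,D_r$ are split, and $V_1^*$ generates $\bigoplus_n\Gamma(X,nD_1)$.
\end{itemize}

By \cite[Theorem~8.6 and Proposition~8.6]{Kac}, $\theta$ is described by labels on an affine Dynkin diagram. The nodes with label $0$ form the diagram of $\mathfrak s_0$. Each node with label $1$ gives a simple summand of $\mathfrak s_1$, whose lowest weight is the corresponding simple root. This summand has one tensor factor for each adjacent component of the diagram of $\mathfrak s_0$.

If the node and the component form a diagram of finite type, the factor is minuscule unless the node is the long end of $\mathsf C_n$, $\mathsf B_{k+1}$, $\mathsf F_4$ or $\mathsf G_2$. In these cases the factor is respectively $\mathsf S^2\C^n$, $\C^{2k+1}$, the module $\Lambda^3_0\C^6$ of $\mathrm{Sp}(6)$, or $\mathsf S^3\C^2$. If they form the whole affine diagram and $m\geq3$, the factor is minuscule except in type $\mathsf D_4^{(3)}$, where it is $\mathsf S^3\C^3$ or the module $\C^7$ of $\mathsf G_2$. In this last case $\mathfrak s_1=\C^7$, and $Y$ is the quadric cone, which is normal.

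Reading off the diagrams for $m\geq3$, the other summands which are not minuscule are, up to duality, the following.
\begin{itemize}
\item[(A)] The tensor product of $\mathsf S^j\C^n$, $j=2,3$, with a minuscule module of the other simple factors.
\item[(B)] For classical $\mathfrak s$, a module $\C^{2k+1}\otimes U$, where $k\geq2$ and $U$ is the standard module of $\mathrm{SL}(n)$ or $\mathrm{Sp}(2n)$, $n\geq1$. The factor $\mathfrak{so}(2k+1)$ acts trivially on the other summands.
\item[(C)] In types $\mathsf F_4^{(1)}$ and $\mathsf E_6^{(2)}$, one of $\C^5$, $\C^7$, $\C^5\otimes\C^2$ and $\Lambda^3_0\C^6$. At most one such summand occurs.
\end{itemize}
For a minuscule summand, $D_i$ is $\Phi$-minuscule. We show that $D_i$ is split in Cases A and B, and that (2) holds in Case C.

\subsection{Case A}

We may write $\omega_{D_i}=j\omega_\alpha+\omega'$, where $\omega_\alpha$ is the highest weight of $\C^n$ and $\omega'$ is minuscule for the other factors. Let $C$ be a color occurring in $D_i$. Then $\omega_{D_i}-\omega_C$ is dominant. So either $\omega_C$ is a sum of distinct fundamental weights, and is minuscule for $G$, or $2\alpha\in\Sigma$ and $\omega_C=2\omega_\alpha$. In the first case $C$ is $\Phi$-minuscule by Lemma~\ref{l:extremal}.

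In the second case, let $\epsilon_1,\dots,\epsilon_n$ be the weights of $\C^n$, and suppose that $\pa C\beta\geq2$ with $\beta\in\Phi$. The reflection in $\beta$ sends $\omega_C=2\epsilon_1$ to another extremal weight $2\epsilon_l$. Since $\beta$ lies in the root lattice of $G$, this forces $\beta=\epsilon_1-\epsilon_l$. As $\pa\beta\alpha=2\beta_C$ is even, we get $l=2$ and $\beta=\alpha$. But $\alpha\notin\Z\Sigma$, because $2\alpha$ belongs to the basis $\Sigma$. So $C$ is $\Phi$-minuscule in this case too, and $D_i$ is split.

\subsection{Case B}

Regard $v_i$ as a map $U^*\to\C^{2k+1}$ with image $N$, and let $q\in\mathsf S^2U$ be the pullback of the quadratic form.

We claim that $q$ has rank at most one. Suppose not. Then $q$ is nondegenerate on a general translate of the plane in $U^*$ stable under the Borel subgroup. This is clear for $\mathrm{SL}(n)$ and $\mathrm{Sp}(2)$. For $\mathrm{Sp}(2n)$ with $n\geq2$, it holds because $q$ has rank at least $2$ on the symplectic orthogonal of a general vector.

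So a general point of the orbit sends the stable plane to a nondegenerate plane $P\subset\C^{2k+1}$. This plane contains four distinguished lines: its two isotropic lines, the image of the stable line of $U^*$, and the line orthogonal to the highest weight vector of $\C^{2k+1}$. Their cross ratio, symmetrized in the first two, is a rational function invariant under the Borel subgroup. It is not constant, since the action of $\mathrm{SO}(2k+1)$ moves the fourth line freely with respect to the others. This contradicts sphericity, and proves the claim.

It follows that $\dim N\leq k+1$. If equality holds, then $N^\perp$ is a maximal isotropic subspace, and its stabilizer in $\mathrm{SO}(2k+1)$ acts trivially on the line $N/N^\perp$. Pairing with a unit vector of this line gives $\ell\in U$ with $\ell^2=q$, and $\ell$ depends equivariantly on $v_i$ and is homogeneous of degree one. The coordinates of $\ell$ are integral over $\C[Y]$. They span a submodule of $\Gamma(X,D_i)$ different from $V_i^*$, against linear normality.

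Therefore $\dim N\leq k$. The functions on $Y$ of degree $d$ in $V_i$ then involve only Schur modules $\mathsf S_\lambda\C^{2k+1}$ where $|\lambda|=d$ and $\lambda$ has at most $k$ rows. By Littlewood's branching rule, the highest weights for $\mathrm{SO}(2k+1)$ in such a module have coordinate sum congruent to $d$ modulo $2$. Every element of $\Z\Sigma$ is a difference of two highest weights of $\C[Y]$ of the same multidegree, so its coordinate sum is even. The weights of $V_i^*$ which are not extremal differ from $\omega_{D_i}$ by an element with odd coordinate sum. By Lemma~\ref{l:extremal}, $D_i$ is $\Phi$-minuscule.

\subsection{Case C}

Let $V_1$ be the summand in question. Let $Y_1$ be the projection of $Y$ to $V_1$, and $H_1\supset H$ the stabilizer of $[v_1]$. Let $H_1'$ be the subgroup generated by the identity component of $H_1$ and the center of $G$. We first check two facts.
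\begin{itemize}
\item[(i)] The cone $Y_1$ is normal.
\item[(ii)] Either $H_1'=H_1$, or $H_1'$ has index two in $H_1$ and the following holds. A quadratic covariant of $V_1$ takes at $v_1$ a nonzero value $\ell^2$, where $\ell$ lies in a smaller simple module and is an eigenvector of $H_1'$ with the same character as $v_1$.
\end{itemize}

Let $V_1=\C^{2k+1}\otimes U$ with $\dim U\leq2\leq k$. The argument of Case B, applied to $Y_1$ alone, shows that $q$ has rank at most one and that the hyperplane class is minuscule for the root system attached to $Y_1$. So (i) follows from Theorem~\ref{t:mult}. Modulo the center of $G$, the group $H_1$ has the same components as the stabilizer of $N$ in $\mathrm{SO}(2k+1)$. This stabilizer is connected if $q=0$. If $q$ has rank one, it has two components, distinguished by the sign of the action on the line $N/(N\cap N^\perp)$. This gives (ii), with $\ell^2=q$.

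Let $V_1=\Lambda^3_0\C^6$. The open orbit in $\PP(V_1)$ has dimension $13$, so it is not spherical for $\mathrm{Sp}(6)$. The three other orbits are those of the vectors $v_1$ for which $v_1\otimes e'_1$ represents Cases 10.1, 10.2 and 10.4 of \cite{BG2}. The corresponding orbit closures are normal by \cite[Theorem~3.1]{BG2}. Their coordinate rings are $\bigoplus_n\C[Y_1]_n\otimes\mathsf S^n\C^2$, and taking invariants under a maximal unipotent subgroup of $\mathrm{SL}(2)$ gives (i).

In Cases 10.1 and 10.4 the group $H_1$ is connected, with Levi factor in $\mathrm{Sp}(6)$ equal to $\mathrm{GL}(3)$ and $\C^\times\times\mathrm{SO}(3)$ respectively. In Case 10.2 we have $v_1=e_1\wedge(e_2\wedge e_{-2}-e_3\wedge e_{-3})$. Here $H_1$ has two components, distinguished by the sign by which they act on the second factor. Then (ii) holds with $\ell=e_1$ and the quadratic covariant $V_1\to\mathsf S^2\C^6$.

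Suppose now that $H\subset H_1'\neq H_1$. Then $\ell$ defines functions of degree one which are integral over $\C[Y]$ and do not lie in $V_1^*$. This is excluded by linear normality. As $H$ contains the center of $G$, it follows that $H_1/H$ is connected. So the morphism $X\to\PP(Y_1)$ has connected general fibers, and (i) gives $\Gamma(X,nD_1)=\C[Y_1]_n$ for all $n$. Thus (2) holds, and the proof of Theorem~\ref{t:theta} is complete.

\end{document}
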